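\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{f^{\mathrm{OPT}}}
\newcommand{\TR}{f^{\mathrm{OPT}}_{\mathrm{TR}}}
\newcommand{\claim}[1]{\par\medskip\noindent\textit{Claim:} #1\par\smallskip\noindent}

\title{Robust Flows over Time:\\ A Short Proof of the Bound on the Optimality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximum flows over time with horizon $T$ in networks where an
adversary may delay up to $\Gamma$ edges. Gottschalk, Koster, Liers, Peis,
Schmand and Wierz proved that temporally repeated flows are optimal up to a
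factor $O(\eta k\log T)$, where $\eta$ and $k$ are parameters of the instance.
Their proof is based on dual fitting and a geometric covering argument. We give
a direct proof of half a page: replace the flow rate on every path by its
average, and scale down. It yields the factor $2\eta k(1+\ln T)$. As a
supplement, we sharpen the logarithm and show that the resulting bound is best
possible up to a constant, for all $\eta$, $k$ and $T$.
\end{abstract}

\section{Introduction}

In routing and logistics, travel times are rarely known exactly, and a plan
often has to be fixed before delays are observed. The robust maximum flow over
time problem models this situation. We choose paths and dispatch times, an
adversary then delays at most $\Gamma$ edges, and we are credited with the flow
that still arrives by time $T$. A general solution may change its rate on a
path at any moment. A \emph{temporally repeated} flow uses one constant rate
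per path and is much easier to describe. The subject of this note is how much
this restriction can cost.

\paragraph{Related Work.}
Without delays it costs nothing, as shown by Ford and Fulkerson~\cite{FF58}.
The robust problem was introduced by Gottschalk et al.~\cite{GKLPSW18}, with
the uncertainty model of Bertsimas and Sim~\cite{BS03}. They show that the
\emph{optimality gap} of temporally repeated flows can be as large as $T$, and
that it is always $O(\eta k\log T)$. Biefel et al.~\cite{BKLW25} quote this
bound in their study of more flexible robust models. We know of no proof other
than the original one.

That proof sets up two primal-dual pairs of linear programs and turns a dual
solution of one into a dual solution of the other. For delays in
$\{0,\infty\}$, it represents dual constraints by boxes and covers their union
by shifted copies on logarithmically many scales. For arbitrary delays, the
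boxes become staircase polygons, which are then compared with enclosing
rectangles.

Averaging a flow over time to obtain a static flow is a well-known device; see
Fleischer and Skutella~\cite{FS07} and K\"ohler and Skutella~\cite{KS05}. There,
the average is taken over the whole horizon, so capacities are respected
automatically.

\paragraph{Our Contribution.}
We prove the bound of~\cite{GKLPSW18} in full generality, without duality and
without a separate treatment of the delays in $\{0,\infty\}$
(Theorem~\ref{thm:main}). We average the flow on each path over \emph{that
path's own} dispatch window. This loses at most a factor $\eta$ in every
scenario, but it may overload edges. The overload is small for the following
reason. Each edge has $k$ distinguished points in time, its witnesses, and flow
that enters the edge at distance $\delta$ from the nearest witness is averaged
over a window of length at least $\delta$. The overload is therefore at most
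$2k$ copies of a harmonic integral. The witnesses come from~\cite{GKLPSW18},
and the integral is the primal counterpart of the covering used there. The
proof relies on no earlier result.

The remaining results are supplements, and Theorem~\ref{thm:main} does not
depend on them. A slightly different rate gives a sharper logarithm
(Proposition~\ref{prop:sharp}), and we provide matching instances
(Proposition~\ref{prop:lower}); see Table~\ref{tab:results}. This answers two
questions from~\cite{GKLPSW18}, namely whether the dependence on $\eta$ is
necessary and how large the gap can be for $k>1$.

\begin{table}[tb]
\centering
\begin{tabular}{lll}
\toprule
 & lower bound & upper bound\\
\midrule
Gottschalk et al.~\cite{GKLPSW18} & $\Omega(\log T)$ for $\eta=k=1$ & $O(\eta k\log T)$\\
Theorem~\ref{thm:main} & & $2\eta k(1+\ln T)$\\
Propositions~\ref{prop:sharp} and~\ref{prop:lower}
 & $\frac18\,\mu\,(1+\ln(T/\mu))$ & $2\mu\,(1+\ln(T/\mu))$\\
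\bottomrule
\end{tabular}
\caption{Worst-case optimality gap in terms of $\eta$, $k$ and $T$, where
$\mu=\min\{\eta k,T\}$.}
\label{tab:results}
\end{table}

\paragraph{Outline.}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:upper} contains the
short proof, and Sections~\ref{sec:sharp} and~\ref{sec:lower} contain the
supplements. We close with open problems in Section~\ref{sec:open}.

\section{Modeling Robust Flows over Time}
\label{sec:model}

We use the model of~\cite{GKLPSW18}.

\paragraph{Instances and Scenarios.}
We are given a directed multigraph $G=(V,E)$ with source $s$ and destination
$d$, and integers $T\ge1$ and $\Gamma\ge0$. Each edge $e$ has a capacity $u_e$,
a travel time $\tau_e\in\mathbb Z_{\ge0}$ and a delay
$\Delta_e\in\mathbb Z_{\ge0}\cup\{\infty\}$. A \emph{scenario} is a set
$z\subseteq E$ with $|z|\le\Gamma$. In scenario $z$, each edge $e\in z$ has
travel time $\tau_e+\Delta_e$. For a simple $s$-$d$-path $P$, let
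$\tau(P)=\sum_{e\in P}\tau_e$, let $\tau^{<e}(P)$ be the sum of the travel
times of the edges preceding $e$ on $P$, and put
\[
 \ell_P=T-\tau(P),\qquad
 \ell_P^z=\max\Bigl\{0,\ \ell_P-\sum_{e\in P\cap z}\Delta_e\Bigr\}.
\]
Thus $[0,\ell_P^z)$ is the set of dispatch times for which flow on $P$ arrives
in time in scenario $z$. Only paths with $\ell_P>0$ can contribute, and $\paths$
denotes the set of these paths. By integrality, $\ell_P\ge1$ for all
$P\in\paths$.

\paragraph{General Solutions.}
A general solution $f$ consists of integrable rates
$f_P\colon\mathbb R\to\mathbb R_{\ge0}$, $P\in\paths$, where $f_P$ vanishes
outside $[0,\ell_P)$. Flow never waits at a vertex. The solution is
\emph{feasible} if, in every scenario and at every time in $[0,T)$, the total
rate entering each edge $e$ is at most $u_e$. For the empty scenario, this says
\begin{equation}\label{eq:cap}
 \sum_{P\ni e} f_P\bigl(\theta-\tau^{<e}(P)\bigr)\le u_e
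 \qquad\text{for all } e\in E,\ \theta\in[0,T).
\end{equation}
In scenario $z$, the solution delivers
$\val_z(f)=\sum_{P}\int_0^{\ell_P^z}f_P(\theta)\,d\theta$. Its \emph{robust
value} is $\min_z\val_z(f)$.

\paragraph{Temporally Repeated Flows.}
A temporally repeated flow $x\in\mathbb R_{\ge0}^{\paths}$ sends flow into $P$
at the constant rate $x_P$ during $[0,\ell_P)$, so that
$\val_z(x)=\sum_P x_P\ell_P^z$. It is \emph{feasible} if
$\sum_{P\ni e}x_P\le u_e$ for all $e\in E$.

\section{Bounds on the Quality of Temporally Repeated Flows}

Let $\OPT$ and $\TR$ be the largest robust values of a feasible general
solution and of a feasible temporally repeated flow, respectively. The
optimality gap is $\OPT/\TR$.

\subsection{Upper Bound}
\label{sec:upper}

We first recall the two parameters of~\cite{GKLPSW18}. Without delays, flow on
$P$ that is to arrive in time must enter the edge $e\in P$ during
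\[
 I_{e,P}=\bigl[\tau^{<e}(P),\ \tau^{<e}(P)+\ell_P\bigr]\subseteq[0,T].
\]

\begin{definition}
An instance is \emph{$k$-coverable} if every edge $e$ has a set
$W_e\subseteq[0,T]$ of at most $k$ \emph{witnesses} that meets each nonempty
interval $I_{e,P}$.\footnote{It is equivalent to require that no $k+1$ nonempty
intervals of one edge be pairwise disjoint. To find the witnesses in that case,
repeatedly select the interval that ends first, take its right endpoint, and
discard all intervals containing this point. The selected intervals are
pairwise disjoint.} Moreover, $\eta\ge1$ is the smallest number such that
$\ell_P\le\eta\,\ell_P^z$ for all paths $P$ and scenarios $z$ with $\ell_P^z>0$.
\end{definition}

If all delays lie in $\{0,\infty\}$, then $\eta=1$. Hence the next theorem
contains both upper bounds of~\cite{GKLPSW18}, namely $O(k\log T)$ for such
delays and $O(\eta k\log T)$ in general.

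\begin{theorem}\label{thm:main}
Every $k$-coverable instance satisfies $\OPT\le 2\eta k(1+\ln T)\,\TR$.
\end{theorem}

\begin{proof}
Let $f$ be a feasible general solution. For $P\in\paths$, let
$m_P=\int_0^{\ell_P}f_P(\theta)\,d\theta$ be the amount sent into $P$, and let
$x_P=m_P/\ell_P$ be the average rate. Put $C=2k(1+\ln T)$.

\claim{$\val_z(f)\le\eta\val_z(x)$ for every scenario $z$.}
If $\ell_P^z=0$, then $f$ delivers nothing along $P$. Otherwise, it delivers at
most $m_P=x_P\ell_P\le\eta\,x_P\ell_P^z$. Summing over $P$ proves the claim.

\claim{$\sum_{P\ni e}x_P\le C u_e$ for every edge $e$.}
Let $\delta(\theta)$ be the distance from $\theta$ to the nearest witness of
$e$. If $f_P(\theta-\tau^{<e}(P))>0$, then the interval $I_{e,P}$ contains both
$\theta$ and a witness. Its length is $\ell_P$, so
$\ell_P\ge\max\{1,\delta(\theta)\}$. Together with~\eqref{eq:cap}, this gives
\begin{equation}\label{eq:load}
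 \sum_{P\ni e}x_P
 =\int_0^T\sum_{P\ni e}\frac{f_P(\theta-\tau^{<e}(P))}{\ell_P}\,d\theta
 \le u_e\int_0^T\frac{d\theta}{\max\{1,\delta(\theta)\}}.
\end{equation}
The times whose nearest witness is a given $w\in W_e$ contribute at most
\[
 \int_{w-T}^{w+T}\frac{d\theta}{\max\{1,|\theta-w|\}}=2(1+\ln T)
\]
to the last integral. There are at most $k$ witnesses, which proves the claim.

\medskip
Thus $x/C$ is a feasible temporally repeated flow, and in every scenario it
delivers at least $\val_z(f)/(\eta C)$.
\end{proof}

\subsection{A Sharper Logarithm}
\label{sec:sharp}

The rate $\eta m_P/\ell_P$ is needlessly large on paths with a short window,
since the rate $m_P$ always suffices. Using the smaller of the two improves the
bound. From now on, let $\mu=\min\{\eta k,T\}$.

\begin{proposition}\label{prop:sharp}
Every $k$-coverable instance satisfies $\OPT\le2\mu\,(1+\ln(T/\mu))\,\TR$.
\end{proposition}

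\begin{proof}
Keep the notation above, but set $x_P=m_P\min\{1,\eta/\ell_P\}$. If
$\ell_P^z>0$, then $\ell_P^z\ge\max\{1,\ell_P/\eta\}$ by integrality and the
definition of $\eta$, so $x_P\ell_P^z\ge m_P$. Hence $\val_z(x)\ge\val_z(f)$
for all $z$. As in~\eqref{eq:load},
\[
 \sum_{P\ni e}x_P\le u_e\int_0^T\min\{1,\eta/\delta(\theta)\}\,d\theta .
\]
The integrand exceeds $y\in(0,1)$ only within distance $\eta/y$ of a witness,
that is, on a set of measure at most
$\min\{T,2\eta k/y\}\le2\min\{T,\mu/y\}$. So the integral is at most
\[
 2\int_0^1\min\{T,\mu/y\}\,dy=2\mu\,(1+\ln(T/\mu)).
\]
Dividing $x$ by this number makes it feasible.
\end{proof}

\subsection{Lower Bound}
\label{sec:lower}

The following instances extend the two families in~\cite[Section~4.1]{GKLPSW18}.
As there, a general solution lets its paths take turns on one bottleneck edge,
and the adversary can isolate any one turn.

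\begin{proposition}\label{prop:lower}
For all integers $T,k\ge1$ and every real $\eta\ge1$, there is a $k$-coverable
instance with horizon $T$ and parameter at most $\eta$ whose optimality gap is
at least $\frac18\mu\,(1+\ln(T/\mu))$.
\end{proposition}

\begin{proof}
If $\eta k>T$, replace $k$ by $k'=\min\{k,T\}$ and $\eta$ by $T/k'$. So we may
assume $\mu=\eta k\le T$. We will choose an integer $L$ with $N:=kL\le T$ and
cut $[0,N)$ into $k$ \emph{blocks} of length $L$. For $t=0,\dots,N-1$, let
$b_t$ be the right end of the block containing $t$. We also choose integers
$0\le a_t\le t<c_t\le b_t$, and we put $S=\sum_t1/(c_t-a_t)$.
\begin{enumerate}
\item[1)] If $\eta<2$, let $L=\lfloor T/k\rfloor$, $a_t=t$ and $c_t=b_t$. Then
$S=k\sum_{i=1}^L1/i\ge k\max\{1,\ln(T/k)\}$.
\item[2)] If $\eta\ge2$, let $h=\lfloor\eta/2\rfloor\ge\eta/4$,
$q=\lfloor\log_2(T/(hk))\rfloor$ and $L=h2^q$. In each block $[b-L,b)$, cut each
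of the intervals $[b-h,b)$ and $[b-h2^{p+1},b-h2^p)$, $0\le p<q$, into $h$
\emph{cells} of equal length. Let $[a_t,c_t)$ be the cell containing $t$. Then
$b_t-a_t\le2h(c_t-a_t)$. Moreover, $S=kh(q+1)$ is the number of cells, and
$q+1\ge1+\log_2(T/\mu)$.
\end{enumerate}
In both cases, $S\ge\frac14\mu(1+\ln(T/\mu))$, and
\begin{equation}\label{eq:order}
 a_j<c_t\quad\Longrightarrow\quad c_j\le c_t .
\end{equation}

The network has vertices $s,v,w,w_0,\dots,w_{N-1},d$ and unit capacities. It
contains the edge $e^*=(v,w)$ with zero travel time and zero delay. In
addition, it contains for each $t$
\begin{itemize}
\item a set $A_t$ of $2N$ parallel edges $(s,v)$ with travel time $a_t$ and
delay $\infty$,
\item a set $B_t$ of $2N$ parallel edges $(w,w_t)$ with travel time $0$ and
delay $\infty$,
\item an edge $g_t=(w_t,d)$ with travel time $T-b_t$ and delay $b_t-c_t$.
\end{itemize}
Let $\Gamma=2N(N-1)+N$. A path has \emph{type} $(i,j)$ if it uses edges of
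$A_i$ and $B_j$. Its dispatch window has length $b_j-a_i$, and delaying $g_j$
shortens it to $\max\{0,c_j-a_i\}$. The following three claims complete the
proof.

\claim{The instance is $k$-coverable and has parameter at most $\eta$.}
For an edge leaving $s$, all nonempty intervals contain $0$. For any other
edge, they end at one of the $k$ numbers $b_j$. In case~1), all delays lie in
$\{0,\infty\}$, so the parameter is $1$. In case~2), $a_i<c_j$ implies
$a_i\le a_j$, and therefore
\[
 \frac{b_j-a_i}{c_j-a_i}\le\frac{b_j-a_j}{c_j-a_j}\le2h\le\eta .
\]

\claim{$\OPT\ge1/2$.}
For each $t$, pair the edges of $A_t$ with those of $B_t$ to form $2N$ paths of
type $(t,t)$. Send flow into each of them at rate $1/(2N)$ during
$[t-a_t,t-a_t+1)$. These rates sum to $1$. Paths with different $t$ share only
$e^*$, and in every scenario flow of index $t$ enters $e^*$ during $[t,t+1)$ or
never. So the solution is feasible. It sends $N$ units in total. Delaying $g_t$
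loses nothing because $t+1\le c_t$, and delaying any other edge loses at most
$1/(2N)$. Hence at least $N-\Gamma/(2N)=1/2$ arrives.

\claim{$\TR\le1/S$.}
Let $x$ be a feasible temporally repeated flow with robust value $\lambda$, and
let $y_t$ be its total rate on $A_t$. The edge $e^*$ forces $\sum_ty_t\le1$.
Fix $t$. Let $z$ consist of all edges $g_j$ and, for each $j\ne t$, of $A_j$ if
$a_j<c_t$ and of $B_j$ otherwise. Then $|z|=\Gamma$. Suppose that a path of
type $(i,j)$ delivers flow in scenario $z$. Since $B_j$ is not delayed, we have
$a_j<c_t$ (also if $j=t$), so $c_j\le c_t$ by~\eqref{eq:order}. Since $g_j$ is
delayed, we have $a_i<c_j\le c_t$. As $A_i$ is not delayed, this forces $i=t$.
Consequently, $\lambda\le\val_z(x)\le y_t(c_t-a_t)$. Dividing by $c_t-a_t$ and
summing over $t$ gives $\lambda S\le1$.
\end{proof}

\section{Open Problems}
\label{sec:open}

Averaging along each path gives the $O(\eta k\log T)$ bound directly, and the
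worst-case gap is now determined as a function of $\eta$, $k$ and $T$ up to a
factor of $16$. Our upper bounds use the capacity constraints of the general
solution only in the empty scenario, and they do not involve $\Gamma$. The
instances of Proposition~\ref{prop:lower}, on the other hand, have $\Gamma$ of
order $T^2$. How large can the gap be for constant $\Gamma$? These instances
also allow the adversary to make a path longer than $T$. We leave open whether
the factor $\eta$ is needed when this is excluded, that is, under the
$T$-bounded path length property of~\cite{GKLPSW18}.

\end{document}
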